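\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Ch}{\mathcal{W}}
\newcommand{\Loop}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\im}{Im}

\title{On the Classification of Global Multiradial SLEs}
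\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study families of $N\ge2$ disjoint random simple curves that run from the boundary of a planar domain to a common interior point, each curve being a chordal Schramm-Loewner evolution (SLE) given the others. For curves between boundary points, this resampling property is known to determine the law. With an interior endpoint it does not, because the curves may spiral. We prove, for all $\kappa\in(0,4]$, that there is no other freedom: the laws with the resampling property are exactly the mixtures of multiradial $\SLE_\kappa$ with spiral. No conformal invariance, Markov property, or bound on the winding is assumed. As a consequence, we obtain the analogous classification in the whole plane, and a characterization of the two-sided whole-plane $\SLE_\kappa$.
\end{abstract}

\tableofcontents

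\section{Introduction}

Scaling limits of planar interfaces are usually recognized from a short list of properties. The model for such statements is O.~Schramm's theorem~\cite{Sch00} that conformal invariance and the domain Markov property single out the curves $\SLE_\kappa$. For several interfaces, lattice models suggest another property: when all curves but one are frozen, the last one should be a chordal $\SLE_\kappa$ in the domain left to it. V.~Beffara, E.~Peltola, and H.~Wu~\cite{BPW21} proved that, for $\kappa\in(0,4]$, this \emph{resampling property} determines the law of any number of curves joining distinct boundary points in a prescribed pattern. The case of two curves is due to J.~Miller and S.~Sheffield~\cite{MS16}, and D.~Zhan~\cite{Zha24} later covered $\kappa\in(4,8)$.

The situation changes when the curves end at a common interior point, as the arms of a bulk arm event do. C.~Huang, E.~Peltola, and H.~Wu~\cite{HPW25} showed that the multiradial $\SLE_\kappa$ of V.~Healey and G.~Lawler~\cite{HL21} has the resampling property, and that so does its variant with a spiral of any rate. As they point out, mixtures over the rate inherit the property, so uniqueness fails. This raises the problem of finding all solutions. To our knowledge, it has remained open even for two curves.

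In this article, we solve the problem for all $N\ge2$ and $\kappa\in(0,4]$: the mixtures are the only solutions (Theorem~\ref{thm::radial}). As an application, we classify the families of curves from $\infty$ to $0$ on the Riemann sphere that have the resampling property (Theorem~\ref{thm::plane}). We do not treat $\kappa\in(4,8)$, where the curves touch each other and the construction of Section~\ref{subsec::construction} does not apply.

\subsection{Global Multiradial SLEs}

Throughout, we fix $\kappa\in(0,4]$ and $N\ge2$. Curves are considered up to reparameterization, with the uniform distance for the spherical metric. It suffices to work in the unit disc $\U$ with target point $0$. Let
\[
\Ch=\{\theta\in\R^N \colon \theta_1<\cdots<\theta_N<\theta_1+2\pi\}.
\]
For $\theta\in\Ch$, let $X(\theta)$ be the set of families $\eta=(\eta_1,\ldots,\eta_N)$ of simple curves such that $\eta_j$ runs from $e^{i\theta_j}$ to $0$, touches $\partial\U$ only at its starting point, and meets the other curves only at $0$.

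\begin{definition}\label{def::radial}
A probability measure on $X(\theta)$ is a \emph{global $N$-radial $\SLE_\kappa$} if the following holds for every $j$. Given $(\eta_i)_{i\ne j}$, the curve $\eta_j$ is a chordal $\SLE_\kappa$ from $e^{i\theta_j}$ to $0$ in the component of $\U\setminus\bigcup_{i\ne j}\eta_i$ adjacent to $e^{i\theta_j}$.
\end{definition}

To describe the known examples, take $\mu\in\R$ and independent standard Brownian motions $B_j$, and solve
\begin{equation}\label{eqn::dyson}
\ud\theta_j(t)=\sqrt\kappa\,\ud B_j(t)+2\sum_{i\ne j}\cot\Big(\frac{\theta_j(t)-\theta_i(t)}2\Big)\ud t+\mu\,\ud t,\qquad\theta(0)=\theta .
\end{equation}
This process drives a radial Loewner chain. On the upper half-plane $\HH$, which covers $\U\setminus\{0\}$ via $w\mapsto e^{iw}$, the chain reads
\begin{equation}\label{eqn::radial}
\partial_tg_t(w)=\sum_{j=1}^N\cot\Big(\frac{g_t(w)-\theta_j(t)}2\Big),\qquad g_0(w)=w .
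\end{equation}
It is generated by $N$ curves, whose law $\PP^\mu_\theta$ is the \emph{multiradial $\SLE_\kappa$ with spiral $\mu$}.

For a single simple curve $\gamma$ ending at $0$, let $e^{i\xi(s)}$ be its own radial driving function in the capacity parameterization, with $\xi$ continuous. We call $\varrho(\gamma)=\lim_{s\to\infty}\xi(s)/s$ the \emph{winding rate} of $\gamma$, if the limit exists.

\begin{theorem}\label{thm::radial}
Let $\kappa\in(0,4]$, $N\ge2$, and $\theta\in\Ch$. A probability measure $\PP$ on $X(\theta)$ is a global $N$-radial $\SLE_\kappa$ if and only if
\[
\PP=\int_\R\PP^\mu_\theta\;\nu(\ud\mu)
\]
for some probability measure $\nu$ on $\R$. In this case, the curves almost surely have a common finite winding rate $\varrho$, and $\nu$ is the law of $N\varrho$.
\end{theorem}

\begin{corollary}
The extreme points of the set of global $N$-radial $\SLE_\kappa$ are the measures $\PP_\theta^\mu$, $\mu\in\R$. The multiradial $\SLE_\kappa$ without spiral is the unique global $N$-radial $\SLE_\kappa$ with winding rate zero.
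\end{corollary}

The closest earlier classification is due to E.~Krusell, Y.~Wang, and H.~Wu~\cite{KWW24} for two curves; see C.~Huang and H.~Wu~\cite{HW26} for several curves. These works solve the commutation relations of J.~Dub\'edat~\cite{Dub07}. They thus start from a conformally invariant Markovian family, whose drifts are functions of the current marked points. Definition~\ref{def::radial} concerns one measure in one domain. Its drifts may depend on the whole past, and for nontrivial mixtures they do.

\subsection{Global Multiple SLEs in the Whole Plane}

Next, consider $N$ simple curves from $\infty$ to $0$ in $\hat\C$, disjoint apart from their endpoints and labeled counterclockwise around $0$. We call their law a \emph{global whole-plane $N$-$\SLE_\kappa$} if each curve, given the others, is a chordal $\SLE_\kappa$ from $\infty$ to $0$ in the domain between its neighbors. Let $\PP^\mu_\C$ be the law of the curves driven by the stationary solution of~\eqref{eqn::dyson} on the circle, with $t\in\R$ (see Section~\ref{subsec::plane}). Winding rates are now defined from the whole-plane driving function.

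\begin{theorem}\label{thm::plane}
Let $\kappa\in(0,4]$ and $N\ge2$. The global whole-plane $N$-$\SLE_\kappa$ are exactly the mixtures $\int\PP^\mu_\C\,\nu(\ud\mu)$, and $\nu$ is the law of $N\varrho(\eta_1)$.
\end{theorem}

In particular, the resampling property alone forces invariance under rotations and dilations. The two-sided whole-plane $\SLE_\kappa$ has the resampling property (see~\cite[Section~2.2]{Zha21}) and winding rate zero. By Theorem~\ref{thm::plane}, these two facts characterize it.

\subsection{Multiple SLEs in Long Annuli}

Our starting point is the idea of~\cite{BPW21}: a law with the resampling property is stationary for the Markov chain that resamples one curve at a time, and two copies of this chain can be made to meet. In the disc, the chain preserves the winding rate, so the idea cannot be applied directly. We therefore freeze short final segments of the curves. What remains is a family of crossings of a long annulus. Once its homotopy class is also fixed, the chain has a unique stationary measure (Proposition~\ref{prop::unique}).

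The main difficulty is to let the modulus $p$ of the annulus tend to infinity. Nothing is known about the frozen data. In particular, the winding could grow faster than exponentially in $p$, and then the errors of size $e^{-p}$ made in replacing the annulus by a punctured disc need not be negligible. We avoid these errors by growing the curves from all $2N$ endpoints. After a conjugation, the two boundary components then interact only through a \emph{potential} of size $O(e^{-p})$, whose effect is small however fast the curves wind (Lemma~\ref{lem::density}). The driving process is thus close to a mixture of Dyson bridges, and the slope of the bridge becomes the parameter $\mu$. The same argument shows that $\PP^\mu_\theta$ arises by prescribing a winding of about $\mu p/N$ (Proposition~\ref{prop::conditioning}).

\section{Preliminaries}

This section collects the results that we quote. Section~\ref{subsec::pre_loops} concerns $\SLE$ as a measure in simply and doubly connected domains, Section~\ref{subsec::pre_radial} the measures $\PP^\mu_\theta$, and Section~\ref{subsec::pre_annulus} a single curve crossing an annulus. We write
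\[
h=\frac{6-\kappa}{2\kappa}>0\qquad\text{and}\qquad c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.
\]

\subsection{Brownian Loop Measure and Boundary Perturbation}\label{subsec::pre_loops}

Let $\Loop_D$ be the Brownian loop measure~\cite{LW04} in $D$, and $\Loop_D(V,V')$ the mass of the loops that meet both $V$ and $V'$. For simply connected $D$, let $\PP(D;a,b)$ be the law of the chordal $\SLE_\kappa$, which is reversible~\cite{Zha08}. Let $H_D(a,b)$ be the boundary Poisson kernel, normalized by $H_\HH(a,b)=|a-b|^{-2}$. It increases with $D$.

\begin{lemma}\label{lem::measure}
\textnormal{\cite{LSW03,KL07,Law11}}
For simply or doubly connected $D$, and $a,b$ on analytic boundary arcs, there are measures $\mm_D=\mm_D(a,b)$ on simple curves from $a$ to $b$ with the following properties.
\begin{enumerate}
\item If $D$ is simply connected, then $\mm_D=H_D(a,b)^h\,\PP(D;a,b)$.
\item They are reversible, and covariant under conformal and anticonformal maps, with weight $h$ at $a$ and $b$.
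\item If $D'\subset D$ agrees with $D$ near $a$ and $b$, then
\begin{equation}\label{eqn::perturbation}
\mm_{D'}(\ud\gamma)=\one_{\{\gamma\subset D'\}}\exp\big(\tfrac c2\Loop_D(\gamma,D\setminus D')\big)\,\mm_D(\ud\gamma).
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Multiradial SLE with Spiral}\label{subsec::pre_radial}

\begin{lemma}\label{lem::known}
\textnormal{\cite{HPW25}}
The solution of~\eqref{eqn::dyson} stays in $\Ch$, and the chain~\eqref{eqn::radial} is generated by disjoint simple curves that tend to $0$. Their law $\PP^\mu_\theta$ is a global $N$-radial $\SLE_\kappa$. Each curve is a radial $\SLE_\kappa(2,\ldots,2)$ with spiral $\mu$: its driving function $\xi$ and the images $V_i$ of the other starting points satisfy
\[
\ud\xi=\sqrt\kappa\,\ud B+\sum_i\cot\Big(\frac{\xi-V_i}2\Big)\ud s+\mu\,\ud s,\qquad\ud V_i=\cot\Big(\frac{V_i-\xi}2\Big)\ud s .
\]
\end{lemma}

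Here $\ud(\xi+\sum_iV_i)=\sqrt\kappa\,\ud B+\mu\,\ud s$ and $|V_i-\xi|<2\pi$. Hence
\begin{equation}\label{eqn::rate}
\varrho(\eta_j)=\mu/N\quad\text{for all $j$,}\qquad\text{$\PP^\mu_\theta$-almost surely.}
\end{equation}

We call the solution $\vartheta$ of~\eqref{eqn::dyson} with $\mu=0$ a \emph{Dyson motion}. The solution for general $\mu$ is $\vartheta(t)+\mu t\one$, where $\one=(1,\ldots,1)$. For $u\in\R^N$, put $\bar u=\frac1N\sum_ju_j$ and $u^\circ=u-\bar u\one$. The interaction terms in~\eqref{eqn::dyson} sum to zero and depend only on $\vartheta^\circ$. Therefore, $\bar\vartheta$ is a Brownian motion of variance $\kappa/N$, independent of the diffusion $\vartheta^\circ$. The latter is reversible for the probability measure $\Pi$ with density proportional to $\prod_{i<j}|\sin((u_i-u_j)/2)|^{8/\kappa}$. Its transition density $k_t$ with respect to $\Pi$ satisfies (see Appendix~\ref{sec::appendix})
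\begin{equation}\label{eqn::mixing}
\lim_{t\to\infty}\;\sup_{u,u'}|k_t(u,u')-1|=0 .
\end{equation}

\subsection{Loewner Chains and SLE in an Annulus}\label{subsec::pre_annulus}

Let $S_p=\{0<\im w<p\}$ and $A_p=S_p/2\pi\Z$. Define
\begin{equation}\label{eqn::fields}
v(p,w)=\cot\frac w2+4\sum_{n\ge1}\frac{\sin nw}{e^{2np}-1},\qquad\tilde v(p,w)=2\sum_{n\ge1}\frac{\sin nw}{\sinh np}.
\end{equation}
Primes denote derivatives in $w$. Parameterize a simple curve crossing $A_p$ upwards so that the complement of its initial segment at time $t$ has modulus $p-t$. This complement is mapped onto $A_{p-t}$ by the solution of $\partial_tg_t=v(p-t,g_t-x(t))$, where the continuous driving function $x(t)$ is the image of the tip~\cite{Zha04}. A point $y+ip$ of the upper boundary moves to $y(t)+i(p-t)$, with $\dot y=\tilde v(p-t,y-x)$. By reflection, a curve growing downwards, with tip mapped to $y(t)+i(p-t)$, is described by $\partial_tg_t=\tilde v(p-t,g_t-y(t))$.

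Restrict $\mm_{A_p}$ to the curves that lift to a curve from $x$ to $y+ip$ in $S_p$, and let $Z^1(p,x,y)$ be the total mass. The next result is due to G.~Lawler, who identified this measure with the annulus $\SLE$ of D.~Zhan.

\begin{lemma}\label{lem::single}
\textnormal{\cite{Law11,Zha15}}
The function $Z^1$ is positive and smooth, and it is bounded for each fixed $p$. For some smooth function $C(p)$,
\begin{equation}\label{eqn::pde_single}
\partial_pZ^1=\frac\kappa2\partial_x^2Z^1+\tilde v(p,y-x)\,\partial_yZ^1+h\,\tilde v'(p,y-x)\,Z^1+C(p)Z^1 .
\end{equation}
Under the normalized measure $\QQ^1_{p,x,y}$, we have $\ud x=\sqrt\kappa\,\ud B+\kappa\,\partial_x\log Z^1(p-t,x,y)\,\ud t$. Given the curve up to time $t<p$, the image of the rest under $g_t$ has law $\QQ^1_{p-t,x(t),y(t)}$.
\end{lemma}

\section{Global Multiple SLEs in Annuli}

Let $p>0$ and $z=(x,y)\in\Ch^2$, with coordinates $z_j=x_j$ and $z_{N+j}=y_j$. Let $X(p,z)$ be the set of families of $N$ disjoint simple crossings of $A_p$ such that $\eta_j$ lifts to a curve from $x_j$ to $y_j+ip$. Thus, $z$ records the homotopy class as well as the endpoints. Because $N\ge2$, the component of $A_p\setminus\bigcup_{i\ne j}\eta_i$ containing $\eta_j$ is simply connected, and replacing $\eta_j$ by another simple curve in it with the same endpoints keeps the family in $X(p,z)$. So the resampling property makes sense on $X(p,z)$.

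We construct a measure with this property in Section~\ref{subsec::construction}, prove its uniqueness in Section~\ref{subsec::uniqueness}, and find its driving functions in Section~\ref{subsec::marginal}. Multiple $\SLE$s in annuli and the smoothness of their partition functions were studied by M.~Jahangoshahi and G.~Lawler~\cite{JL18}. We derive what we need for a fixed homotopy class from Lemma~\ref{lem::single}.

\subsection{Construction}\label{subsec::construction}

As in~\cite{KL07,JL18}, we extend $\mm_D$ to families of curves by
\[
\mm_D(\ud\eta)=\one_{\{\text{the $\eta_j$ are disjoint}\}}\exp\Big(\frac c2\int(n_\eta(\ell)-1)^+\,\Loop_D(\ud\ell)\Big)\prod_j\mm_D(\ud\eta_j),
\]
where $n_\eta(\ell)$ is the number of curves that the loop $\ell$ meets. Write $\eta^{j}=(\eta_i)_{i\ne j}$. Separating the loops that meet $\eta_j$ from the others and using~\eqref{eqn::perturbation}, we get
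\begin{equation}\label{eqn::cascade}
\mm_D(\ud\eta)=\mm_D(\ud\eta_j)\,\mm_{D\setminus\eta_j}(\ud\eta^{j})=\mm_D(\ud\eta^{j})\,\mm_{D\setminus\eta^{j}}(\ud\eta_j).
\end{equation}
In a simply connected domain, the total mass is a pure partition function. It is positive, continuous in the marked points, and at most the product of $H_D^h$ over the pairs of endpoints~\cite{PW19}.

Let $Z(p,z)$ be the $\mm_{A_p}$-mass of $X(p,z)$. Denote by $Y(\eta_1)$ the pure partition function of the other $N-1$ curves in $A_p\setminus\eta_1$. This domain lifts to a subdomain of $S_p$, so~\eqref{eqn::cascade} gives
\begin{equation}\label{eqn::bound}
0<Z(p,z)=Z^1(p,x_1,y_1)\int Y\,\ud\QQ^1_{p,x_1,y_1}\le Z^1(p,x_1,y_1)\prod_{j\ge2}H_{S_p}(x_j,y_j+ip)^h .
\end{equation}
Hence we may normalize the measure to a probability measure $\QQ_{p,z}$ on $X(p,z)$. It has the resampling property by the last expression in~\eqref{eqn::cascade}. Note that $Z$ is unchanged when the same constant is added to all $2N$ coordinates.

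\subsection{Uniqueness}\label{subsec::uniqueness}

We now run the Markov chain of~\cite{BPW21}. We do not need a coupling that is uniform in the initial configurations, and use the chain qualitatively, in the spirit of~\cite{MS16,Zha24}.

\begin{proposition}\label{prop::unique}
The measure $\QQ_{p,z}$ is the only probability measure on $X(p,z)$ with the resampling property.
\end{proposition}

\begin{proof}
Let $P$ be the Markov kernel that resamples $\eta_1,\ldots,\eta_N$ in turn. A measure with the resampling property is $P$-stationary.

A \emph{tube system} $T$ consists of Jordan domains $T_1,\ldots,T_N\subset A_p$ with disjoint closures, where $T_j$ agrees with $A_p$ near the endpoints of the $j$th curve. We write $\eta\subset T$ if each $\eta_j$, without its endpoints, lies in $T_j$. By the Schoenflies theorem, each $\eta\in X(p,z)$ lies in tube systems contained in arbitrarily small neighborhoods of it. Let $\lambda_T$ be the law of independent chordal $\SLE_\kappa$ curves in the tubes. As long as the other curves lie in their tubes, $T_j$ is a subdomain of the domain in which $\eta_j$ is resampled. Applying~\eqref{eqn::perturbation} $N$ times, we obtain
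\begin{equation}\label{eqn::tube}
\lambda_T\ll P(\eta,\cdot)\qquad\text{whenever }\eta\subset T .
\end{equation}
Suppose that $T$ and $T'$ contain a common configuration. Then they contain a common tube system $T''$, and $\lambda_{T''}\ll\lambda_T$ by~\eqref{eqn::perturbation}. Hence $\lambda_T[\eta\subset T']>0$.

Now take $\eta,\tilde\eta\in X(p,z)$. Each family cuts the annulus into $N$ discs, so some homeomorphism of the closed annulus fixes the boundary and sends $\eta$ to $\tilde\eta$. It preserves the homotopy class of a crossing, so it is isotopic to the identity relative to the boundary~\cite[Proposition~2.4]{FM12}. Along the isotopy, lying in a given tube system is an open condition. By compactness, there are tube systems $T^1\supset\eta,\,T^2,\ldots,\,T^n\supset\tilde\eta$ in which consecutive members contain a common configuration. By~\eqref{eqn::tube} and induction, $\lambda_{T^n}\ll P^n(\eta,\cdot)$. Also $\lambda_{T^n}\ll P(\tilde\eta,\cdot)$. Thus, $P^n(\eta,\cdot)$ and $P(\tilde\eta,\cdot)$ are not mutually singular.

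If there were two distinct stationary probability measures, the positive and negative parts of their difference would be nonzero, stationary, and carried by complementary sets $E$ and $E^c$. We could then choose $\eta$ with $P^n(\eta,E)=1$ for all $n$, and $\tilde\eta$ with $P(\tilde\eta,E^c)=1$. This contradicts the previous paragraph.
\end{proof}

\subsection{Marginal Law}\label{subsec::marginal}

We index the $2N$ ends of the curves by $a,b\in\{1,\ldots,2N\}$. Put $v_{ab}=v$ if the two ends are on the same boundary component, and $v_{ab}=\tilde v$ otherwise.

\begin{lemma}\label{lem::marginal}
The function $Z$ is smooth on $(0,\infty)\times\Ch^2$, and for each $a$,
\begin{equation}\label{eqn::pde}
\partial_pZ=\frac\kappa2\partial_a^2Z+\sum_{b\ne a}\Big(v_{ab}(p,z_b-z_a)\,\partial_bZ+h\,v_{ab}'(p,z_b-z_a)\,Z\Big)+C(p)Z .
\end{equation}
When the end $a$ is grown under $\QQ_{p,z}$, the marked points satisfy
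\[
\ud z_a=\sqrt\kappa\,\ud B+\kappa\,\partial_a\log Z(p-t,z)\,\ud t,\qquad\ud z_b=v_{ab}(p-t,z_b-z_a)\,\ud t\quad(b\ne a).
\]
Given the growth up to time $t<p$, the image of the remaining configuration has law $\QQ_{p-t,z(t)}$.
\end{lemma}

\begin{proof}
By relabeling and reflection, it suffices to consider $a=1$. Put $F=Z/Z^1(p,x_1,y_1)$, which is locally bounded by~\eqref{eqn::bound}. By~\eqref{eqn::cascade}, the law of $\eta_1$ under $\QQ_{p,z}$ has density $Y/F(p,z)$ with respect to $\QQ^1_{p,x_1,y_1}$. The Markov property in Lemma~\ref{lem::single} and conformal covariance give the last assertion. They also show that, under $\QQ^1_{p,x_1,y_1}$,
\begin{equation}\label{eqn::martingale}
\E\big[Y\,\big|\,\eta_1[0,t]\big]=F(p-t,z(t))\exp\int_0^tU(p-s,z(s))\,\ud s,\qquad U=h\sum_{b\ne1,N+1}v_{1b}'(p,z_b-z_1).
\end{equation}
Indeed, the exponential is the product of $|g_t'|^h$ over the other $2N-2$ marked points.

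We deduce smoothness by the method of~\cite{Dub15,PW19}. Let $\mathcal A$ be the generator of $(p-t,z(t))$ under $\QQ^1$, and let $\phi$ be a test function supported inside a small ball. Outside the ball, cut off $F$, $U$, and the coefficients of the stochastic differential equation by a smooth compactly supported function. Let $P_t$ be the resulting Feynman-Kac semigroup. Starting from the support of $\phi$, the probability of leaving the ball by time $t$ is uniformly $o(t)$. Since~\eqref{eqn::martingale} is a martingale, $\int\phi\,(P_tF-F)=o(t)$. The adjoint $P_t^*$ is again a Feynman-Kac semigroup with smooth coefficients, so $(P_t^*\phi-\phi)/t\to(\mathcal A+U)^*\phi$ uniformly. Hence $(\mathcal A+U)F=0$ as distributions. Combined with~\eqref{eqn::pde_single}, this is~\eqref{eqn::pde} in the sense of distributions.

The sum of the $2N$ equations~\eqref{eqn::pde} is a heat equation with smooth lower order terms. Thus, $Z$ agrees almost everywhere with a smooth function $\hat Z$. We check that they agree everywhere. By~\eqref{eqn::bound} and dominated convergence, $Z$ is continuous in the remaining variables when $p$ and one pair $(x_j,y_j)$ are fixed. Using this first for $j=1$ and then for $j=2$, we get $Z(p,\cdot)\equiv\hat Z(p,\cdot)$ for almost every $p$. For arbitrary $p$, stop~\eqref{eqn::martingale} on leaving a small ball, take expectations, and let $t\to0$ through values with $Z(p-t,\cdot)\equiv\hat Z(p-t,\cdot)$. This gives $Z(p,z)=\hat Z(p,z)$.

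Finally, Girsanov's theorem applied to~\eqref{eqn::martingale} adds $\kappa\,\partial_1\log F$ to the drift in Lemma~\ref{lem::single}, which gives the asserted equation.
\end{proof}

\section{Classification in the Disc and in the Whole Plane}

In Section~\ref{subsec::allends}, we grow all ends of the curves at the same speed. In Section~\ref{subsec::long}, we analyze the resulting diffusion for large $p$, uniformly in $z$. Sections~\ref{subsec::radial} and~\ref{subsec::plane} contain the proofs of the two theorems.

\subsection{Growing All Ends}\label{subsec::allends}

Fix $\eps>0$ and sample $\eta\sim\QQ_{p,z}$. Grow the ends $1,\ldots,2N$ in cyclic order, each at speed $2N$ during a time $\eps$. Let $\chi_a(t)\in\{0,2N\}$ be the speed of the end $a$ at time $t$; it is periodic with mean one. The modulus at time $t$ is $p_t=p-2Nt$. Denote the marked points by $z^\eps(t)=(x^\eps(t),y^\eps(t))$. The uniformizing maps solve
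\begin{equation}\label{eqn::flow}
\partial_tg^\eps_t=\sum_{j=1}^N\Big(\chi_j(t)\,v\big(p_t,g^\eps_t-x_j^\eps(t)\big)+\chi_{N+j}(t)\,\tilde v\big(p_t,g^\eps_t-y_j^\eps(t)\big)\Big).
\end{equation}

\begin{lemma}\label{lem::average}
Let $T<p/(2N)$. As $\eps\to0$, the process $z^\eps$ converges in law, uniformly on $[0,T]$, to the solution of
\begin{equation}\label{eqn::sde}
\ud z_a=\sqrt\kappa\,\ud B_a+\Big(\kappa\,\partial_a\log Z(p_t,z)+\sum_{b\ne a}v_{ab}(p_t,z_a-z_b)\Big)\ud t .
\end{equation}
This solution does not leave $\Ch^2$ or explode during $[0,T]$.
\end{lemma}

\begin{proof}
Fix $\eta$ and parameterize its curves by $[0,1]$. For $u_j<u_j'$, remove the segments $\eta_j[0,u_j]$ and $\eta_j[u_j',1]$, and uniformize the remaining annulus. Its modulus and marked points, the latter up to a common translation, depend continuously on $(u,u')$ and lie in $(0,\infty)\times\Ch^2$. The modulus tends to zero when $\min_j(u_j'-u_j)\to0$. So the marked points that occur with modulus at least $p_T$ form a compact subset of $\Ch^2$ modulo translations, which depends only on $\eta$.

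Consequently, with probability close to one uniformly in $\eps$, the path $z^\eps[0,T]$ stays in a deterministic compact subset of $\Ch^2$ modulo translations. On such a set, the coefficients in Lemma~\ref{lem::marginal} are bounded and Lipschitz. Hence the laws of $z^\eps$ are tight, and their limits are carried by paths in $\Ch^2$. The generator of $z^\eps$ is $\sum_a\chi_a(t)\mathcal A_a$, where $\mathcal A_a$ is the generator for the growth of the end $a$. Since $\chi_a\to1$ weakly, every limit solves the martingale problem for $\sum_a\mathcal A_a$, which is that of~\eqref{eqn::sde}. The solution is unique because the drift is locally Lipschitz.
\end{proof}

\subsection{Long Annuli}\label{subsec::long}

Let $\DD_{p,z}$ be the law of the solution of~\eqref{eqn::sde}, and $\DD^0_z$ the law of two independent Dyson motions started from $x$ and $y$. The next lemma is the key estimate. The conjugation in its proof is an annulus version of J.~Cardy's link between radial $\SLE$ and the Calogero-Sutherland model~\cite{Car03}. For one curve, a similar transformation appears in~\cite{Zha15}.

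\begin{lemma}\label{lem::density}
There is a positive function $W$ on $(0,\infty)\times\Ch^2$ with the following property. Let $q_0>0$, $q_0\le q<p$, and $T=(p-q)/(2N)$. Then, on $[0,T]$,
\[
\frac{\ud\DD_{p,z}}{\ud\DD^0_z}=\frac{W(q,z(T))}{W(p,z)}\exp\big(O(e^{-q})\big),
\]
where the implied constant is deterministic and depends only on $\kappa$, $N$, and $q_0$.
\end{lemma}

\begin{proof}
Write $a\sim b$ if the ends $a$ and $b$ lie on the same boundary component. Set $\Phi=\Phi_0+R$, where
\begin{gather*}
\Phi_0=2\sum_{a<b,\;a\sim b}\log\Big|\sin\frac{z_a-z_b}2\Big|,\\
R=-4\sum_{a<b,\;a\sim b}\;\sum_{n\ge1}\frac{\cos n(z_a-z_b)}{n(e^{2np}-1)}-2\sum_{a<b,\;a\not\sim b}\;\sum_{n\ge1}\frac{\cos n(z_a-z_b)}{n\sinh np}.
\end{gather*}
By~\eqref{eqn::fields}, $\partial_a\Phi=\sum_{b\ne a}v_{ab}(p,z_a-z_b)$. The drift of $\DD_{p,z}$ is therefore $\kappa\nabla\log Z+\nabla\Phi$, and that of $\DD^0_z$ is $2\nabla\Phi_0$. Their difference is $\kappa\nabla\log W_0$, where
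\begin{equation}\label{eqn::W}
W_0=Z\exp\big((\Phi-2\Phi_0)/\kappa\big).
\end{equation}
Summing~\eqref{eqn::pde} over $a$ gives
\[
2N\partial_pZ=\frac\kappa2\Delta Z+\nabla\Phi\cdot\nabla Z+\big(h\Delta\Phi+2NC\big)Z .
\]
For $\psi=Ze^{\Phi/\kappa}$, the first order term disappears:
\[
2N\partial_p\psi=\frac\kappa2\Delta\psi+\Big(\big(h-\tfrac12\big)\Delta\Phi-\frac{|\nabla\Phi|^2}{2\kappa}+\frac{2N}\kappa\partial_pR+2NC\Big)\psi .
\]
Substituting $\psi=W_0e^{2\Phi_0/\kappa}$ and using $h+\frac12=\frac3\kappa$, we find
\begin{equation}\label{eqn::pde_W}
2N\partial_pW_0=\frac\kappa2\Delta W_0+2\nabla\Phi_0\cdot\nabla W_0+(V_0+V)W_0,
\end{equation}
where
\begin{align*}
V_0&=\frac3\kappa\Big(\Delta\Phi_0+\frac12|\nabla\Phi_0|^2\Big)+2NC(p),\\
V&=\big(h-\tfrac12\big)\Delta R-\frac{\nabla\Phi_0\cdot\nabla R}\kappa-\frac{|\nabla R|^2}{2\kappa}+\frac{2N}\kappa\partial_pR .
\end{align*}

The addition formula for the cotangent gives the classical identity
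\[
\sum_j\Big(\sum_{i\ne j}\cot\frac{x_j-x_i}2\Big)^2=\sum_j\sum_{i\ne j}\csc^2\frac{x_j-x_i}2-\frac{N(N^2-1)}3 .
\]
Hence $\Delta\Phi_0+\frac12|\nabla\Phi_0|^2=-N(N^2-1)/3$, and $V_0$ depends only on $p$.

Next, $R$ is smooth and $2\pi$-periodic in each coordinate on all of $\R^{2N}$, and each of its derivatives is $O(e^{-p})$ for $p\ge q_0$. The only term of $V$ that could be singular is
\[
\nabla\Phi_0\cdot\nabla R=\sum_{a<b,\;a\sim b}\cot\Big(\frac{z_a-z_b}2\Big)(\partial_aR-\partial_bR).
\]
For $a\sim b$, the function $R$ is symmetric in $z_a$ and $z_b$, so $\partial_aR-\partial_bR$ vanishes when $z_a-z_b\in2\pi\Z$. This cancels the pole. Thus $V=O(e^{-p})$, uniformly in $z$.

Put $W=W_0\exp\big(-\frac1{2N}\int_1^pV_0\big)$. It satisfies~\eqref{eqn::pde_W} without $V_0$. By It\^o's formula,
\[
\frac{W(p_t,z(t))}{W(p,z)}\exp\int_0^tV(p_s,z(s))\,\ud s
\]
is the exponential local martingale under $\DD^0_z$ that adds the drift $\kappa\nabla\log W$. By Girsanov's theorem, it is the density of $\DD_{p,z}$ up to the exit time of any compact subset of $\Ch^2$. Under both laws, the path on $[0,T]$ stays in some compact subset, by Lemmas~\ref{lem::known} and~\ref{lem::average}. So the formula for the density holds at time $T$. Finally, $\int_0^Te^{-p_s}\ud s\le e^{-q}$.
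\end{proof}

\begin{proposition}\label{prop::bridge}
Let $T=p/(4N)$, and let $\nu_{p,z}$ be the law of $m=(\bar x(T)-\bar x)/T$ under $\DD_{p,z}$. Let $\vartheta$ be a Dyson motion started from $x$, and let $\mu\sim\nu_{p,z}$ be independent of it. For every $S>0$, the Prokhorov distance between the laws of
\[
(x(t))_{t\le S}\qquad\text{and}\qquad(\vartheta(t)+\mu t\one)_{t\le S}
\]
tends to zero as $p\to\infty$, uniformly in $z\in\Ch^2$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem::density} with $q=p/2$. At a cost of $O(e^{-p/2})$ in total variation, we may replace $\DD_{p,z}$ by the probability measure proportional to $W(p/2,z(T))\,\DD^0_z$. Under this measure, given $z(T)$, the processes $\bar x$ and $x^\circ$ are independent bridges. The first one can be written as
\[
\bar x(t)=\bar x+mt+\beta(t)-\frac tT\beta(T),
\]
where $\beta$ is a Brownian motion of variance $\kappa/N$, independent of $z(T)$ and $x^\circ$. The last term tends to zero in probability, uniformly on $[0,S]$. On $[0,S]$, the second bridge has density
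\[
\frac{k_{T-S}(x^\circ(S),x^\circ(T))}{k_T(x^\circ(0),x^\circ(T))}
\]
with respect to the unconditioned motion. By~\eqref{eqn::mixing}, this tends to one uniformly in all arguments. The assertion follows.
\end{proof}

We can also identify the slope in terms of the winding. This is not needed for the theorems, but it explains the parameter $\mu$. A related interpretation, through conditioning a chordal $\SLE$, is suggested in~\cite[Section~1.6]{KWW24}.

\begin{proposition}\label{prop::conditioning}
Suppose that $p\to\infty$, $x\to\theta\in\Ch$, and $N(\bar y-\bar x)/p\to\mu\in\R$. Then, under $\DD_{p,z}$, the process $x(\cdot)$ converges in law, locally uniformly, to the driving process~\eqref{eqn::dyson} of $\PP^\mu_\theta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop::bridge}, it suffices to show that $m\to\mu$ in probability. Fix $q>0$, and put $T'=(p-q)/(2N)$ and $w(t)=\bar y(t)-\bar x(t)$. By Lemma~\ref{lem::density}, $\DD_{p,z}$ is bounded by a constant times the probability measure proportional to $W(q,z(T'))\,\DD^0_z$, so we may work under the latter. Since $W$ is translation invariant, $\bar x+\bar y$ is then still a Brownian motion. Given $w(T')$, the process $w$ is a Brownian bridge of variance $\sigma^2=2\kappa/N$. By~\eqref{eqn::mixing}, the density of $w(T')$ is proportional, up to bounded factors, to
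\[
\overline W(u)\exp\Big(\frac{2u\,w(0)-u^2}{2\sigma^2T'}\Big).
\]
Here $\overline W(u)>0$ is the integral of $W(q,\cdot)$ against $\Pi\otimes\Pi$ at $\bar y-\bar x=u$. Note that $H_{S_q}(0,u+iq)$ is a constant times $\cosh^{-2}(\pi u/(2q))$, and that $e^{-\Phi_0/\kappa}$ is integrable for $\Pi\otimes\Pi$. So~\eqref{eqn::bound} and~\eqref{eqn::W} give $\overline W(u)=O(e^{-\pi h|u|/q})$.

Since $w(0)/T'\to2\mu$, the variables $w(T')$ are tight if $q$ is chosen so that $\pi h/q>2|\mu|/\sigma^2$. As $T/T'\to1/2$, we get $w(T)=w(0)/2+o(p)$, and hence $\bar x(T)-\bar x=w(0)/4+o(p)$, in probability. This means that $m\to\mu$.
\end{proof}

\subsection{Classification: The Disc}\label{subsec::radial}

\begin{proof}[Proof of Theorem~\ref{thm::radial}]
The conditional laws in Definition~\ref{def::radial} do not depend on $\mu$. So all mixtures have the resampling property by Lemma~\ref{lem::known}, and~\eqref{eqn::rate} identifies $\nu$. Conversely, let $\eta$ be a global $N$-radial $\SLE_\kappa$.

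\smallbreak\noindent\emph{Step 1: reduction to an annulus.}
Let $\zeta_j^n$ be the part of $\eta_j$ after its last visit to the circle of radius $e^{-4Nn}$. Let $\Psi_n$ map $\U\setminus\bigcup_j\zeta^n_j$ conformally onto $\{e^{-p_n}<|w|<1\}$, preserving $\partial\U$ and fixing $1$. Then $p_n\ge4Nn$. By Schwarz reflection and normal families, $\Psi_n$ tends to the identity on compact subsets of $\overline\U\setminus\{0\}$, uniformly over the configurations. In the covering coordinate, the images of the curves $\eta_j\setminus\zeta_j^n$ form an element $\eta^{(n)}$ of $X(p_n,z^{(n)})$. Here $z^{(n)}=(x^{(n)},y^{(n)})$ is random, and we choose the lift so that $x^{(n)}\to\theta$.

We condition on $\zeta^n_1,\ldots,\zeta^n_N$ and $z^{(n)}$. Once the segments are known, any one curve determines the homotopy class. As $N\ge2$, the conditioning is thus, for every $j$, measurable with respect to $\zeta_j^n$ and $(\eta_i)_{i\ne j}$. Given these, $\eta_j\setminus\zeta^n_j$ is a chordal $\SLE_\kappa$ in the remaining domain, by the reversibility and the domain Markov property of the chordal $\SLE_\kappa$. Therefore, the conditional law of $\eta^{(n)}$ has the resampling property. By Proposition~\ref{prop::unique}, it equals $\QQ_{p_n,z^{(n)}}$.

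\smallbreak\noindent\emph{Step 2: the driving process.}
Explore $\eta^{(n)}$ as in Section~\ref{subsec::allends}, with a step $\eps_n\to0$. Write $x^n(t)$ for the lower marked points and $g^n_t$ for the maps~\eqref{eqn::flow}. By Lemma~\ref{lem::average} and dominated convergence, we can choose $\eps_n$ so that the law of $(x^n(t))_{t\le n}$ is within Prokhorov distance $1/n$ of the law of $(x(t))_{t\le n}$ under $\E[\DD_{p_n,z^{(n)}}]$.

Put $\nu_n=\E[\nu_{p_n,z^{(n)}}]$. By Proposition~\ref{prop::bridge} and the continuity of the Dyson motion in its starting point, on every bounded time interval,
\begin{equation}\label{eqn::close}
\text{the distance between the laws of $x^n(t)$ and of $\vartheta(t)+\mu_nt\one$ tends to zero.}
\end{equation}
Here $\vartheta$ is a Dyson motion started from $\theta$, and $\mu_n\sim\nu_n$ is independent of it. We stress that no information about $y^{(n)}$ has been used.

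\smallbreak\noindent\emph{Step 3: the measures $\nu_n$ are tight.}
By~\eqref{eqn::close}, it is enough to show that the variables $x_1^n(1)$ are tight. Let $L=4N+3$. For large $n$ and $t\le1$, we have $|v(p_t,w)|\le2$ and $|\tilde v(p_t,w)|\le2$ in the band $2\le\im w\le2L$. By~\eqref{eqn::flow}, points with $L\le\im w\le L+2$ are not reached by the exploration before time $1$, and they move by at most $4N$. In particular, the segments explored from below stay under height $L$, and those explored from above stay over height $L+2$.

Since $\Psi_n$ tends to the identity, there is $M=M(\eta)<\infty$ such that, for large $n$, every lift of a curve of $\eta^{(n)}$ stays within horizontal distance $M$ of its starting point until it reaches height $L$. Consider a Brownian motion from $w_0=x_1^{(n)}+i(L+1)$ in the strip slit by the explored segments. With probability at least some $\delta(M)>0$, it travels a distance $M+2$ to the right between the heights $L$ and $L+2$, and then descends within a vertical corridor of width $2$ until it exits. It then exits through the lower boundary, on the right of the segment grown from $x_1^{(n)}$. The same holds on the left.

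Applying $g_1^n$, we see that both $(-\infty,x_1^n(1))$ and $(x_1^n(1),\infty)$ have harmonic measure at least $\delta(M)$ in $\HH$, seen from $g^n_1(w_0)$. As $|g_1^n(w_0)-w_0|\le4N$, this bounds $|x^n_1(1)|$ in terms of $M$, and tightness follows.

\smallbreak\noindent\emph{Step 4: identification of the curves.}
Pass to a subsequence along which $\nu_n$ converges weakly to a probability measure $\nu$, and $(\eta,x^n)$ converges in law to a pair $(\eta,\theta(\cdot))$. By~\eqref{eqn::close}, $\theta(t)=\vartheta(t)+\mu t\one$ in law, with $\mu\sim\nu$ independent of $\vartheta$. By Lemma~\ref{lem::known}, the chain~\eqref{eqn::radial} driven by $\theta(\cdot)$ is generated by curves $\gamma=(\gamma_1,\ldots,\gamma_N)$ with law $\int\PP^\mu_\theta\,\nu(\ud\mu)$. It remains to show that $\gamma=\eta$.

By Skorokhod's theorem, we may assume that copies of the pairs converge almost surely. As $p\to\infty$, we have $v(p,w)-\cot(w/2)\to0$ and $\tilde v(p,w)\to0$, uniformly for bounded $\im w$. Also, the speeds $\chi_a$ converge weakly to one. Comparing~\eqref{eqn::flow} with~\eqref{eqn::radial} by Gr\"onwall's lemma, we obtain $g_t^n\to g_t$, locally uniformly away from the lift of $\gamma[0,t]$.

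Suppose that a point $w\in\HH$ of this lift does not belong to the lift of $\eta$. Then some disc around $w$ avoids the lift of $\eta^{(n)}$ for all large $n$, so $\im g^n_t$ is positive and harmonic in it. By Harnack's inequality, $\im g_t$ is bounded away from zero near $w$. This is impossible, because $\im g_t$ tends to zero at the boundary of its domain.

Hence $\bigcup_j\gamma_j\subset\bigcup_j\eta_j$. The set $\gamma_j\setminus\{0\}$ is connected and contains $e^{i\theta_j}$, so it lies in $\eta_j$. Since $\gamma_j$ joins the two endpoints of the simple curve $\eta_j$, the two curves coincide.
\end{proof}

\subsection{Classification: The Whole Plane}\label{subsec::plane}

We first define $\PP^\mu_\C$. For a solution of~\eqref{eqn::dyson}, the points $e^{i\theta_j(t)}$ are functions of the pair $(\bar\theta(t)\bmod2\pi,\,\theta^\circ(t))$. By~\eqref{eqn::mixing}, this Markov process converges in total variation to its stationary law, uniformly in the starting point. Take its stationary version with $t\in\R$.

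Let $G_{s,t}$ be the corresponding radial Loewner flow in $\U$ from time $s$ to time $t$, so that $G_{s,t}'(0)=e^{N(t-s)}$, and let $\gamma^s$ be the curves grown from time $s$. By Koebe's distortion theorem, the limits $f_t=\lim_{s\to-\infty}e^{-Ns}G_{s,t}^{-1}$ exist. They are univalent in $\U$ and satisfy $f_t=f_s\circ G_{s,t}^{-1}$ and $f_t'(0)=e^{-Nt}$. So the curves $f_s(\gamma^s)$ are consistent as $s$ decreases. Their parts before time $t$ avoid the disc of radius $e^{-Nt}/4$. They therefore define $N$ disjoint simple curves from $\infty$ to $0$, and $\PP^\mu_\C$ is their law. By stationarity, it is invariant under dilations and rotations.

\begin{proof}[Proof of Theorem~\ref{thm::plane}]
We begin with the resampling property of $\PP^\mu_\C$. Let $D_j$ be the domain between the neighbors of $\eta_j$. Condition on the other curves and on the past up to time $s$. By Lemma~\ref{lem::known}, the rest of $\eta_j$ is a chordal $\SLE_\kappa$ in $D_j\setminus\eta_j(-\infty,s]$. Fix a conformal map from $\HH$ onto $D_j$ that sends $0$ and $\infty$ to the starting point and the endpoint of $\eta_j$. It is continuous up to the boundary in the spherical metric. As $s\to-\infty$, the preimage of the removed segment shrinks to $0$, so its normalized uniformizing map converges uniformly to the identity. Hence the conditional law converges weakly to $\PP(D_j;\infty,0)$. Thus $\PP^\mu_\C$, and all mixtures, have the resampling property.

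Conversely, let $\eta$ be a global whole-plane $N$-$\SLE_\kappa$. Let $K_r$ be the union of the curves stopped on reaching the circle of radius $r$. Map $\hat\C\setminus K_r$ onto $\U$, fixing $0$, with derivative $e^{Nt_r}>0$ there. Then $Nt_r\le-\log r$. By the domain Markov property of the chordal $\SLE_\kappa$, given $K_r$, the images $\gamma$ of the remaining curves form a global $N$-radial $\SLE_\kappa$. By Theorem~\ref{thm::radial}, given $K_r$ and $\mu:=N\varrho(\gamma_1)$, they form a multiradial $\SLE_\kappa$ with spiral $\mu$.

We claim that $\varrho(\gamma_1)=\varrho(\eta_1)$, so that $\mu$ does not depend on $r$. For a long initial segment $\eta_1'$ of $\eta_1$, the two driving functions are read from the uniformizing maps of $\hat\C\setminus(\eta_1'\cup K_r)$ and of $\hat\C\setminus\eta_1'$. These differ by the map that removes from $\U$ the image of the other $N-1$ segments of $K_r$. That image is connected and attached to $\partial\U$. By Beurling's estimate, its diameter tends to zero as $\eta_1'$ approaches $0$. So the two capacities and the two driving functions differ by bounded amounts, which proves the claim.

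Now condition on $\mu$ and fix $t\in\R$. Start the clock of the driving process of $\gamma$ at $t_r$. As $r\to\infty$, we can couple this process with the stationary one so that they agree on the circle from time $t$ onwards, with probability tending to one. Let $\tilde\eta\sim\PP^\mu_\C$ be the curves driven by the stationary process, and put $\rho=e^{-Nt}$. On the coupling event, the parts of $\eta$ and $\tilde\eta$ before time $t$ avoid the disc of radius $\rho/4$. Their parts after time $t$ are the images of the same curves in $\U$ under two univalent maps $f$ and $\tilde f$ that fix $0$ and have derivative $\rho$ there. By Koebe's theorems, both maps satisfy
\[
|f(w)|\ge\tfrac14\rho^{1/3}\quad\text{for }|w|\ge\rho^{-2/3},\qquad|f(w)-\rho w|=O(\rho^{-1/3})\quad\text{for }|w|\le\rho^{-2/3}.
\]
Thus, the spherical distance between $\eta$ and $\tilde\eta$ is $O(\rho^{-1/3})$. Letting $r\to\infty$ and then $t\to-\infty$, we conclude that the conditional law of $\eta$ given $\mu$ is $\PP^\mu_\C$.
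\end{proof}

\appendix

\section{Mixing of the Dyson Motion}\label{sec::appendix}

Estimates of the type~\eqref{eqn::mixing} appear in~\cite{HL21}. Uniformity up to the boundary of the state space is essential for Proposition~\ref{prop::bridge}, so we include a short proof. It uses coupling by change of measure, as in~\cite{ATW06}.

\begin{proof}[Proof of~\eqref{eqn::mixing}]
The state space $\{u\in\Ch\colon\bar u=0\}$ is bounded; let $d_0$ be its diameter. Let $b$ be the drift and $P_t$ the semigroup of $\vartheta^\circ$. The derivative of $\cot(\cdot/2)$ is at most $-1/2$. Hence, with $\delta=u-u'$,
\[
\langle b(u)-b(u'),\delta\rangle\le-\sum_{i<j}(\delta_i-\delta_j)^2=-N|\delta|^2 .
\]
Drive two copies $U$ and $U'$, started from $u$ and $u'$, by the same noise. At time $t-1$, their distance is at most $d=d_0e^{-N(t-1)}$. From then on, give $U'$ an additional drift of size $d$, directed towards $U$, until they meet. This happens by time $t$. By Girsanov's theorem, there is a density $M$ with $\E[M^2]\le e^{d^2/\kappa}$ under which $U'$ is an unperturbed copy. Thus $P_tf(u')=\E[Mf(U_t)]$, and
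\[
|P_tf(u')-P_tf(u)|\le\eps_t\big(P_t(f^2)(u)\big)^{1/2},\qquad\text{where }\eps_t^2=e^{d^2/\kappa}-1 .
\]
Integrating in $u$ against $\Pi$ gives $|P_tf(u')-\Pi f|\le\eps_t\|f\|_{L^2(\Pi)}$. So the density $k_t(u',\cdot)$ exists and lies within $\eps_t$ of $1$ in $L^2(\Pi)$, for every $u'$. By reversibility,
\[
|k_{2t}(u,u')-1|=\Big|\int\big(k_t(u,\cdot)-1\big)\big(k_t(u',\cdot)-1\big)\,\ud\Pi\Big|\le\eps_t^2,
\]
which tends to zero as $t\to\infty$.
\end{proof}

\end{document}
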